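\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Time Lower Bounds for the\\ Metropolis Process and Simulated Annealing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Mikulincer, Reichman and Wein constructed graphs with $\Theta(n)$ vertices and average degree $\Theta(d)$ on which the Metropolis process, started from the empty set at any fixed temperature, needs $\exp(\Omega(n/d))$ steps to approximate the maximum independent set within a ratio better than $O(\log(d)/d)$. We give a short proof of this theorem over its full range of parameters, with a slightly stronger time bound. The proof consists of a union bound, a supermartingale and detailed balance.

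A variant of the supermartingale handles adaptive temperatures. It recovers their lower bound for Simulated Annealing on dense graphs, and also gives an exponential lower bound on graphs of bounded degree, a case they left open.
\end{abstract}

\section{Introduction}

The Metropolis process (MP) searches for a large independent set by proposing one random vertex at a time. It accepts every feasible insertion, and it accepts a deletion with a probability set by the temperature. Simulated Annealing (SA)~\cite{KGV} lowers the temperature as the search goes on. Both are normally started from the empty set, and this makes lower bounds awkward to prove. A bottleneck in the state space shows that some starting point is bad, but the empty set need not be such a point.

Chen, Mikulincer, Reichman and Wein~\cite{CMRW} overcame this difficulty with a random bipartite graph in which the vertices of one side are blown up into cliques. Their analysis passes to continuous time and reveals the graph together with the process during a burn-in phase. It then couples the process monotonically to an auxiliary chain on the unrevealed subgraph, and applies a conductance bound to that chain. We show that, on a graph of the same type, the process can be analyzed directly.

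\subsection{Our results}

Throughout, $\alpha(G)$ is the independence number of $G$, $\log$ is the natural logarithm, and $I_t$ is the independent set after $t$ steps, with $I_0=\emptyset$. Section~\ref{sec:process} defines the process.

\paragraph{Fixed temperature.}
Our main purpose is to prove the following form of the main theorem of~\cite{CMRW}.

\begin{theorem}\label{thm:fixed}
Suppose that $d\ge 2^{24}$ and $d\log d\le n$. Then there is a graph $G$ with the following properties.
\begin{itemize}
\item It has $\Theta(n)$ vertices, average degree $\Theta(d)$ and $\alpha(G)=\Theta(n/\log d)$, where the implied constants are absolute.
\item At every fixed temperature,
\[
\PP\left(\max_{t\le d^{n/d}}|I_t|\ge 3000\,\frac{\log d}{d}\,\alpha(G)\right)\le \exp\left(-\frac{n}{d\log d}\right).
\]
\end{itemize}
\end{theorem}

The statement in~\cite{CMRW} has the same graph parameters, the same ratio up to its unspecified constant, and the same probability bound. It assumes that $d$ exceeds a large constant and that $d=o(n/\log^2 n)$, which implies $d\log d\le n$ for large $n$. Its time horizon is $\exp(n/(C'd))$ for a constant $C'$, whereas ours is $\exp(n\log(d)/d)$.

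\paragraph{Adaptive temperatures.}
The second theorem of~\cite{CMRW} allows any temperature schedule, but only on dense graphs. We reprove it as well.

\begin{theorem}\label{thm:dense}
Fix $\eps\in(0,\frac12)$ and let $\eta=\eps/2$. For all large $n$ there is a graph $G$ with the following properties.
\begin{itemize}
\item It has $\Theta(n)$ vertices and $\alpha(G)=\Theta(n^{1-2\eps})$.
\item For every adaptive schedule, $\PP\big(\max_{t\le \exp(n^\eta)}|I_t|\ge 2n^{\eps}\big)\le \exp(-n^\eta)$.
\end{itemize}
\end{theorem}

Our argument for Theorem~\ref{thm:dense} does not use density, so it also gives the following.

\begin{theorem}\label{thm:adaptive}
Theorem~\ref{thm:fixed} holds for all adaptive schedules if the horizon $d^{n/d}$ is replaced by $\exp(n/(d\log d))$. The graph can be taken to have maximum degree $O(d\log d)$.
\end{theorem}

For constant $d$ this horizon is $e^{\Omega(n)}$. The conclusion of~\cite{CMRW} asks whether the lower bound for sparse graphs extends from MP to SA, and Theorem~\ref{thm:adaptive} shows that it does. We do not revisit the separate results of~\cite{CMRW} on bipartite graphs and trees.

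\subsection{Proof approach}

The hard graph consists of $24s$ cliques and a much larger independent set $R$, where $s=\Theta(n/d)$. Each vertex of $R$ is joined to $O(\log d)$ of the cliques. There are three steps.
\begin{enumerate}
\item We choose the edges so that an independent set with $s$ vertices of $R$ meets fewer than $s$ cliques.
\item A supermartingale shows that the process is unlikely to collect many vertices of $R$ before it occupies $4s$ cliques.
\item Once we ignore which vertex of each clique is used, a single state with $4s$ occupied cliques has far more stationary weight than all states with $s$ vertices of $R$ together. By detailed balance, the process then avoids those states for a long time.
\end{enumerate}

Two observations account for the saving. Step~2 works for every choice of the edges, so the graph can be fixed before the process starts and no revealing procedure is needed. Step~3 works from every state at which step~2 can end successfully, so no auxiliary chain or coupling is needed.

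For adaptive schedules detailed balance is unavailable. Instead we adjust the potential of step~2 so that insertions are offset by insertions and deletions by deletions. The temperature then only rescales a term whose sign it cannot change.

\section{Further related work}

Several ingredients come from~\cite{CMRW}: the clique blow-up, its interpretation as a weighted process, the first-moment exclusion of balanced independent sets, and the plan of a burn-in followed by a bottleneck. Bottleneck arguments for MP go back to Sasaki~\cite{Sasaki} and Jerrum~\cite{Jerrum}. The inequality $P^t(x,y)\le \pi(y)/\pi(x)$ for reversible chains is standard, and the appendix of~\cite{CMRW} applies it to a birth-and-death chain. Exponential potentials are a standard tool of drift analysis~\cite{Hajek}. Lemmas~\ref{lem:graph} and~\ref{lem:expander} are the usual random constructions of a disperser~\cite{RT} and of a unique-neighbor expander~\cite{HLW}. We prove both in the form we need.

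We know of no proof of Theorem~\ref{thm:fixed} or~\ref{thm:dense} other than those of~\cite{CMRW}, which give Theorem~\ref{thm:fixed} with the shorter horizon. Chen, Mossel and Zadik~\cite{CMZ} prove lower bounds from the empty set for planted cliques. Skachkov and Dorn~\cite{SD} give a lower bound against adaptive schedules for the weighted problem on stars, and show that MP is an approximation scheme on minor-free graphs. Positive results for Glauber dynamics on locally sparse graphs appear in~\cite{LMRRW,DT}.

\section{The Metropolis process}\label{sec:process}

We use the process of~\cite{CMRW}. Let $G$ have $N$ vertices and put $I_0=\emptyset$. Step $t\ge1$ uses a \emph{fugacity} $\lambda_t\in[1,\infty]$, which corresponds to the temperature $1/\log\lambda_t$, and draws a uniformly random vertex $v$.
\begin{itemize}
\item If $v\notin I_{t-1}$, then $v$ is inserted, provided that the set stays independent.
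\item If $v\in I_{t-1}$, then $v$ is deleted with probability $1/\lambda_t$.
\end{itemize}
The temperature is \emph{fixed} if $\lambda_t=\lambda$ for all $t$, where $\lambda$ may depend on $G$. In an \emph{adaptive} schedule, $\lambda_t$ may depend on everything before step $t$ and on independent randomness, but not on the random choices of step $t$. We write $\EE_t$ for expectation given $\lambda_{t+1}$ and the history up to time $t$.

We will use the inequalities
\begin{equation}\label{eq:exp}
e^x-1\le 2x\qquad\text{and}\qquad 1-e^{-x}\ge x/2\qquad(0\le x\le1).
\end{equation}
We also use the maximal inequality: a nonnegative supermartingale that starts at $1$ ever reaches $[a,\infty)$ with probability at most $1/a$.

\section{Failure of the Metropolis process at a fixed temperature}\label{sec:fixed}

\subsection{The hard instance}\label{sec:instance}

Take disjoint cliques $K_1,\dots,K_m$ of size $\ell\ge2$ and an independent set $R$ of $r$ further vertices. Give each $v\in R$ a set $\Gamma(v)\subseteq[m]$ of size at most $D$, and join $v$ to all of $K_i$ for each $i\in\Gamma(v)$. Call this graph $G$, and write $\Gamma(S)=\bigcup_{v\in S}\Gamma(v)$.

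\begin{fact}\label{fact:size}
If $rD\le m\ell$, then $m\ell\le N\le 2m\ell$, the average degree is $\Theta(\ell)$, and $r\le\alpha(G)\le r+m$.
\end{fact}

\begin{proof}
We have $N=m\ell+r$. There are $m\binom{\ell}{2}$ edges inside the cliques and at most $rD\ell\le m\ell^2$ other edges. An independent set has at most one vertex in each clique.
\end{proof}

The \emph{state} of an independent set $I$ is the pair $(A,S)$, where $A=\{i: I\cap K_i\neq\emptyset\}$ and $S=I\cap R$. Thus the states are the pairs with $A\cap\Gamma(S)=\emptyset$, and $|I|\le m+|S|$. Call a clique \emph{occupied} if its index is in $A$, \emph{blocked} if its index is in $\Gamma(S)$, and \emph{free} otherwise. A step at fugacity $\lambda$ either leaves the state unchanged or makes one of the following moves.
\begin{itemize}
\item[(M1)] Each free clique becomes occupied with probability $\ell/N$.
\item[(M2)] Each $v\in R\setminus S$ with $\Gamma(v)\cap A=\emptyset$ enters $S$ with probability $1/N$.
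\item[(M3)] Each occupied clique becomes free with probability $1/(\lambda N)$.
\item[(M4)] Each $v\in S$ leaves $S$ with probability $1/(\lambda N)$.
\end{itemize}
So at a fixed fugacity the state $(A_t,S_t)$ of $I_t$ is itself a Markov chain.

\paragraph{Parameters.}
For the rest of this section, let $\ell\ge2^{24}$ and $s\ge1$ be integers, and set
\[
m=24s,\qquad D=\lceil 50\log\ell\rceil,\qquad r=\lfloor s\ell/D\rfloor .
\]
Then $s\le r\le s\ell/e$. The number of pairs $A\subseteq[m]$, $S\subseteq R$ with $|S|=s$ is therefore
\begin{equation}\label{eq:count}
2^m\binom rs\le 2^{24s}\left(\frac{er}{s}\right)^s\le \ell^{2s}.
\end{equation}

\begin{lemma}\label{lem:graph}
The sets $\Gamma(v)$ can be chosen so that every state with $|S|=s$ has $|A|<s$.
\end{lemma}

\begin{proof}
Form each $\Gamma(v)$ from $D$ independent uniform samples of $[m]$. A given pair with $|S|=s$ and $|A|\ge s$ is a state with probability at most $(1-\frac1{24})^{Ds}\le e^{-Ds/24}<\ell^{-2s}$. By~\eqref{eq:count}, with positive probability no such pair is a state.
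\end{proof}

Fix such a choice. From now on only the process is random.

\subsection{The burn-in phase}

\begin{lemma}[Burn-in]\label{lem:burn}
Let $\tau$ be the first time at which $|A_t|\ge4s$ or $|S_t|\ge 8s/D$. Then
\[
\PP\big(\tau<\infty\text{ and }|S_\tau|\ge 8s/D\big)\le e^{-4s/D}.
\]
\end{lemma}

\begin{proof}
Let $M_t=\exp(|S_t|-|A_t|/D)$. For $t<\tau$, fewer than $4s$ cliques are occupied and fewer than $8s$ are blocked, so at least $12s$ are free. Move (M4) only decreases $M_t$. Summing over (M1), (M2) and (M3) and using~\eqref{eq:exp}, we get
\begin{align*}
N\,\EE_t\left[\frac{M_{t+1}}{M_t}-1\right]
&\le -12s\ell\,(1-e^{-1/D})+r(e-1)+4s\,(e^{1/D}-1)\\
&\le \frac{-6s\ell+2s\ell+8s}{D}\le0 .
\end{align*}
Hence $M_{t\wedge\tau}$ is a nonnegative supermartingale with $M_0=1$. Since $|A_\tau|\le4s$, the event in the lemma implies $M_\tau\ge e^{4s/D}$. The maximal inequality completes the proof.
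\end{proof}

\subsection{After the burn-in: Proof of Theorem~\ref{thm:fixed}}

\begin{lemma}[After burn-in]\label{lem:after}
Run the chain at a fixed fugacity $\lambda\in[1,\infty]$ from any state $x$ with at least $4s$ occupied cliques. Then $\PP_x(|S_t|=s)\le\ell^{-s}$ for every $t$.
\end{lemma}

\begin{proof}
If $\lambda=\infty$, then $A_t$ never shrinks, and the probability is $0$ by Lemma~\ref{lem:graph}. Otherwise let $P$ be the transition matrix, and let
\[
w(A,S)=(\ell\lambda)^{|A|}\lambda^{|S|}.
\]
Comparing (M1) with (M3), and (M2) with (M4), shows that $P$ satisfies detailed balance with respect to $w$. So for every state $y$,
\[
w(x)P^t(x,y)=w(y)P^t(y,x)\le w(y).
\]
We have $w(x)\ge(\ell\lambda)^{4s}$. By~\eqref{eq:count} there are at most $\ell^{2s}$ states $y$ with $|S|=s$, and by Lemma~\ref{lem:graph} each has $w(y)\le \ell^s\lambda^{2s}$. Summing over these states gives
\[
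\PP_x(|S_t|=s)\le\frac{\ell^{3s}\lambda^{2s}}{(\ell\lambda)^{4s}}\le \ell^{-s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Take $\ell=\lceil d\rceil$ and $s=\lceil30n/d\rceil$. Then $D\le60\log d$, $m=\Theta(n/d)$ and $r=\Theta(n/\log d)$, so Fact~\ref{fact:size} gives the first item. Moreover $\alpha(G)\ge r\ge s\ell/(2D)$, and hence
\[
25s\le 3000\,\frac{\log d}{d}\,\alpha(G).
\]

Let $T=d^{n/d}$, and suppose that $|I_t|\ge25s$ for some $t\le T$. As $|I_t|\le 24s+|S_t|$ and $|S_t|$ changes by at most one per step, $|S_t|$ equals $s$ at some time up to $T$. Since $s\ge8s/D$, this time is at least $\tau$. So either the event of Lemma~\ref{lem:burn} occurs, or $|A_\tau|=4s$ and $|S_{\tau+j}|=s$ for some $1\le j\le T$. The strong Markov property, Lemma~\ref{lem:after} and a union bound over $j$ give
\[
\PP\Big(\max_{t\le T}|I_t|\ge25s\Big)\le e^{-4s/D}+T\ell^{-s}.
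\]
Put $\xi=n/(d\log d)\ge1$. Then $4s/D\ge2\xi$ and $T\ell^{-s}\le d^{-29n/d}\le e^{-2\xi}$. The right side is therefore at most $2e^{-2\xi}\le e^{-\xi}$.
\end{proof}

\section{Failure of Simulated Annealing with adaptive schedules}\label{sec:adaptive}

This section is not needed for Theorem~\ref{thm:fixed}. We keep the construction of Section~\ref{sec:instance}, Fact~\ref{fact:size} and the moves (M1)--(M4), but choose new parameters and new sets $\Gamma(v)$.

\subsection{The hard instance}

Let $s,k,D,\ell$ be positive integers, and define $q,m,r$, so that
\begin{equation}\label{eq:params}
D\ge4\log_2(512k),\qquad \ell\ge2^{13}k,\qquad q=64s,\qquad m=Dq,\qquad r=kq.
\end{equation}
Since $rD=km\le m\ell$, Fact~\ref{fact:size} applies.

\begin{lemma}\label{lem:expander}
There are sets $\Gamma(v)$ of size $D$ with the following properties.
\begin{itemize}
\item Each $i\in[m]$ lies in exactly $k$ of the sets.
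\item If $|S|\le s$, then at least $D|S|/2$ indices lie in exactly one of the sets $\Gamma(v)$, $v\in S$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify $R$ with $[k]\times[q]$ and $[m]$ with $[D]\times[q]$. Take independent uniform permutations $\pi_{ab}$ of $[q]$ for $a\in[k]$ and $b\in[D]$, and set $\Gamma(a,z)=\{(b,\pi_{ab}(z)):b\in[D]\}$. The first property is immediate.

Fix $S$ of size $j$, where $1\le j\le s$, and expose the $Dj$ elements of its sets one at a time. Given the past, each repeats an earlier element with probability at most $j/(q-j)\le 2j/q$. At least $Dj-2\rho$ indices occur exactly once if there are $\rho$ repeats. So $S$ can violate the second property only if $\rho\ge Dj/4$, which has probability at most $2^{Dj}(2j/q)^{Dj/4}=(32j/q)^{Dj/4}$. As $32j/q\le\frac12$, the probability that some set violates it is at most
\[
\sum_{j=1}^s\binom{kq}{j}\left(\frac{32j}{q}\right)^{Dj/4}
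\le\sum_{j=1}^s\left(\frac{ekq}{j}\cdot\frac{32j}{q}\cdot2^{1-D/4}\right)^j
\le\sum_{j\ge1}\left(\frac e8\right)^j<1.\qedhere
\]
\end{proof}

\subsection{One potential for all schedules: Proof of Theorems~\ref{thm:dense} and~\ref{thm:adaptive}}

\begin{lemma}\label{lem:drift}
On the graph given by Lemma~\ref{lem:expander}, for every adaptive schedule and every $T\ge1$,
\[
\PP\Big(\max_{t\le T}|I_t|\ge65Ds\Big)\le2Te^{-s/5}.
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the first time at which $|S_t|=s$. Before that time $|I_t|<m+s\le65Ds$, so it suffices to bound $\PP(\sigma\le T)$. Define
\[
\Psi_t=\exp\left(\frac{|\Gamma(S_t)|}{D}-\gamma|A_t|\right),\qquad\text{where }\gamma=\frac{s}{32m}=\frac1{2^{11}D}.
\]
Let $t<\sigma$, write $\lambda=\lambda_{t+1}$, and let $F$ be the number of free cliques. Using~\eqref{eq:exp}, we bound the contribution of each type of move to $N\,\EE_t[\Psi_{t+1}/\Psi_t-1]$.
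\begin{itemize}
\item[(M1)] These moves contribute at most $-F\ell\gamma/2\le-2kF/D$.
\item[(M2)] Inserting $v$ multiplies $\Psi_t$ by $e^{f(v)/D}$, where $f(v)$ counts the free cliques joined to $v$. Since $\sum_{v\in R}f(v)=kF$, these moves contribute at most $2kF/D$.
\item[(M3)] These moves contribute at most $2\gamma m/\lambda=s/(16\lambda)$.
\item[(M4)] Deleting $v$ multiplies $\Psi_t$ by $e^{-u(v)/D}$, where $u(v)$ counts the cliques blocked by $v$ alone. Since $\sum_{v\in S_t}u(v)\ge D|S_t|/2$, these moves contribute at most $-|S_t|/(4\lambda)$.
\end{itemize}
The first two bounds cancel, which leaves
\[
\EE_t[\Psi_{t+1}-\Psi_t]\le\Psi_t\cdot\frac{s-4|S_t|}{16\lambda N}\le e^{s/4}.
\]
For the last inequality, note that the middle expression is positive only if $|S_t|<s/4$. In that case $\Psi_t\le e^{|S_t|}\le e^{s/4}$, and the fraction is at most $1$.

Since $\Psi_0=1$, it follows that $\EE\,\Psi_{\sigma\wedge\lfloor T\rfloor}\le1+Te^{s/4}\le2Te^{s/4}$. At time $\sigma$ at least $Ds/2$ cliques are blocked, so $\Psi_\sigma\ge e^{s/2-s/32}$. Markov's inequality gives $\PP(\sigma\le T)\le2Te^{-7s/32}\le2Te^{-s/5}$.
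\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
If $\eps\ge\frac13$, take $\lceil n^{1-2\eps}\rceil$ disjoint cliques of size $\lceil n^{2\eps}\rceil$. This graph has no independent set of size $2n^\eps$ or more. If $\eps<\frac13$, take
\[
D=\lceil4\log_2(512n)\rceil,\qquad s=\left\lfloor \frac{n^\eps}{65D}\right\rfloor,\qquad k=\left\lceil \frac{n^{1-2\eps}}{s}\right\rceil,\qquad \ell=\lceil n^{1-\eps}\rceil .
\]
Then $k=O(n^{1-3\eps}\log n)$, so~\eqref{eq:params} holds for large $n$. Also $m=\Theta(n^\eps)$ and $r=\Theta(n^{1-2\eps})$, so Fact~\ref{fact:size} gives the first item. The second follows from Lemma~\ref{lem:drift} with $T=\exp(n^\eta)$, because $65Ds\le n^\eps$ and $s/n^\eta\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Put $\xi=n/(d\log d)\ge1$, and take
\[
k=\lceil d\rceil,\qquad \ell=2^{13}k,\qquad D=\lceil4\log_2(512k)\rceil,\qquad s=\lceil20\xi\rceil .
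\]
Then $m=\Theta(n/d)$ and $r=\Theta(n/\log d)$, so Fact~\ref{fact:size} gives the first item. The maximum degree is $D\ell=O(d\log d)$. Since $D\le9\log d$ and $\alpha(G)\ge r=64ks$, we have $65Ds\le10\frac{\log d}{d}\alpha(G)$. Lemma~\ref{lem:drift} with $T=e^\xi$ bounds the probability in question by $2e^{-3\xi}\le e^{-\xi}$.
\end{proof}

\section{Conclusion}

At a fixed temperature, the lower bound of~\cite{CMRW} needs only Lemmas~\ref{lem:graph}, \ref{lem:burn} and~\ref{lem:after}. For adaptive schedules, a single potential gives lower bounds on both sparse and dense graphs, but with a shorter horizon when $d$ grows. We do not know whether the horizon $\exp(n/(d\log d))$ of Theorem~\ref{thm:adaptive} can be raised to $\exp(\Omega(n/d))$ uniformly in $d$.

\end{document}
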